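\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the Poisson limit law\\ for large $k$th-nearest neighbor balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ independent points in $[0,1]^d$ whose common density is bounded above and away from zero. Chenavier, Henze and Otto showed that the number of $k$th-nearest neighbor balls with large probability content is approximately Poisson, with total variation error $O(\log\log n/\log n)$. We give a short proof that does not use the Chen--Stein method: the count is squeezed between a sum of independent indicators and a variable with almost the same mean. The argument also shows that the rate is exact for $k\ge2$, and that the Poisson limit holds for every density on $\RR^d$.
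\end{abstract}

\section{Introduction and main results}

This note concerns the following theorem of Chenavier, Henze and Otto \cite{CHO}. Let $X_1,X_2,\ldots$ be i.i.d.\ points in $\RR^d$, $d\ge1$, whose law $\mu$ has a density $f$ with respect to Lebesgue measure $\lambda$. Let $B(x,r)$ be the closed Euclidean ball with center $x$ and radius $r$, and put $\kappa_d:=\lambda(B(0,1))$. Fix an integer $k\ge1$ and $t\in\RR$. For $n>k$, write $R_{i,n,k}$ for the distance from $X_i$ to its $k$th-nearest neighbor among the other points of $X_1,\ldots,X_n$. The threshold and the \emph{number of exceedances} are
\[
v_{n,k}:=\frac{t+\log n+(k-1)\log\log n-\log(k-1)!}{n},\qquad
C_{n,k}:=\sum_{i=1}^n\ind\big\{\mu\big(B(X_i,R_{i,n,k})\big)>v_{n,k}\big\}.
\]
We denote by $\Po(\xi)$ a Poisson variable with mean $\xi$ and, as in \cite{CHO}, we set $d_{TV}(Y,Z):=2\sup_A|\PP(Y\in A)-\PP(Z\in A)|$.

\begin{theorem}[Theorem 1.2 of \cite{CHO}]\label{th:main}
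Suppose that $\mu$ has support $[0,1]^d$ and that $0<f_-\le f\le f_+<\infty$ on $[0,1]^d$. Then, as $n\to\infty$,
\[
d_{TV}\big(C_{n,k},\Po(\e^{-t})\big)=O\left(\frac{\log\log n}{\log n}\right).
\]
\end{theorem}

For $k=1$, the convergence without a rate is due to Gy\"orfi, Henze and Walk \cite{GHW}. They used the method of moments, as Henze \cite{H} had done for weighted nearest neighbor distances. The proof in \cite{CHO} applies the Chen--Stein method to a family of dependent subcubes. Otto \cite{O} approximated the whole point process of exceedances for Poisson input. Bobrowski, Schulte and Yogeshwaran \cite[Section 6.2]{BSY} did so for Poisson and binomial input, by means of general theorems based on Stein's method and Palm couplings.

Our aim is to prove Theorem~\ref{th:main} with lighter tools. The only approximation theorem we need is Le Cam's inequality for \emph{independent} indicators. Three observations make this possible.
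\begin{itemize}
\item The chance that a point is an exceedance does not depend on its location. We can therefore discard thin corridors along a grid at the cost of their $\mu$-measure. This removes the spatial dependence and the boundary of the cube in one step.
\item The count increases with the set of centers and decreases with the set of potential neighbors. Passing from a Poisson sample to a sample of fixed size then amounts to comparing two explicit means.
\item The volume of the difference of two balls is not needed. An inscribed ball is enough.
\end{itemize}
The proof is the same in all dimensions. This includes $d=1$, where the error terms $O((\log n)^{1-d})$ in the arXiv version of \cite{CHO} do not tend to zero.

\begin{remark}
Several ingredients are borrowed. The independence of location is observed in \cite{GHW,CHO}. Blocks separated by gaps go back to Bernstein, and in extreme value theory to Leadbetter \cite{Le}. Hirsch, Kang and Owada \cite{HKO} use such blocks for large deviations of nearest neighbor balls, and apply the Stein bound of \cite{BSY} inside each block. Enclosing a sample between two Poisson samples is a standard device, see \cite{P}. Our estimate for a pair of exceedances follows \cite{CHO,HKO} in treating one ball and the remainder of the other separately, and in gaining a factor $1/\log n$ when one center lies in the other's ball. No result of these works is assumed below.
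\end{remark}

The same two lemmas give the limit law with no hypothesis on $f$.

\begin{theorem}\label{th:all}
For every density $f$ on $\RR^d$, we have $d_{TV}(C_{n,k},\Po(\e^{-t}))\to0$ as $n\to\infty$.
\end{theorem}

For $k=1$ this settles a problem posed in \cite[Remark 1]{GHW}. Apart from the rate, it also answers the question in \cite[Section 3]{CHO} about densities that are not bounded away from zero. We are not aware of an earlier proof. Let $P_{n,k}:=\max_{i\le n}\mu(B(X_i,R_{i,n,k}))$. The events $\{P_{n,k}\le v_{n,k}\}$ and $\{C_{n,k}=0\}$ coincide, so a Gumbel law follows.

\begin{corollary}
For every density $f$ on $\RR^d$ and every $t\in\RR$,
\[
\PP\big(nP_{n,k}-\log n-(k-1)\log\log n+\log(k-1)!\le t\big)\to\exp(-\e^{-t}).
\]
\end{corollary}

\section{Proofs}

We use two classical facts. \emph{Le Cam's inequality} \cite{LC} says that a finite sum $Y$ of independent indicators with means $p_j$ satisfies $d_{TV}(Y,\Po(\E Y))\le2\sum_jp_j^2$. The \emph{Mecke formula} \cite[Theorem 4.4]{LP} says that, for a Poisson process $\Pi$ with diffuse $\sigma$-finite intensity measure $\nu$ and measurable $g\ge0$,
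\[
\E\sum_{z_1,\ldots,z_m\in\Pi\text{ distinct}}g(z_1,\ldots,z_m,\Pi)
=\int\E\,g\big(z_1,\ldots,z_m,\Pi\cup\{z_1,\ldots,z_m\}\big)\,\nu^m(\dd z).
\]
We need it for $m=1,2$. We also use the coupling bounds $d_{TV}(Y,Z)\le2\PP(Y\ne Z)$ and $d_{TV}(\Po(\xi),\Po(\xi'))\le2|\xi-\xi'|$.

\subsection{Proof of Theorem~\ref{th:main}}

Up to and including Lemma~\ref{le:local}, the density $f$ is arbitrary. Throughout, $n$ is large, and
\[
L:=\log n,\qquad v:=v_{n,k},\qquad a:=n(1-L^{-2}),\qquad b:=n(1+L^{-2}),\qquad \xi_n:=\e^{-t}(nv/L)^{k-1}.
\]
Since $nv=L+O(\log L)$, we have $\xi_n=\e^{-t}+O(\log L/L)$.

Put $F_j(s):=\PP(\Po(s)<j)=\e^{-s}\sum_{i<j}s^i/i!$, so that $F_0=0$. The definition of $v$ gives $\e^{-nv}(nv)^{k-1}/(k-1)!=\xi_n/n$, and both $av$ and $bv$ equal $nv+O(1/L)$. Hence
\begin{equation}\label{eq:tails}
F_k(s)=\frac{\xi_n}{n}\Big(1+O\Big(\frac1L\Big)\Big),\qquad
F_{k-1}(s)=O\Big(\frac1{nL}\Big),\qquad s\in\{av,bv\}.
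\end{equation}

The function $r\mapsto\mu(B(x,r))$ is continuous. Let $r_x$ be the largest radius at which it equals $v$, and put $B_x:=B(x,r_x)$. Then $X_i$ is an exceedance exactly when $R_{i,n,k}>r_{X_i}$, that is, when $B_{X_i}$ contains fewer than $k$ of the other sample points.

\paragraph{The sandwich property}
Let $T_1<T_2<\cdots$ be the arrival times of a unit-rate Poisson process independent of $(X_i)$. Then $\Pi:=\{(X_i,T_i):i\ge1\}$ is a Poisson process with intensity measure $\mu(\dd x)\,\dd s$ on $\RR^d\times(0,\infty)$. For a Borel set $A$ and $s,u>0$, define
\[
S(A;s,u):=\sum_{i\ge1}\ind\{X_i\in A,\ T_i\le s\}\;
\ind\big\{\#\{j\ne i:X_j\in B_{X_i},\ T_j\le u\}<k\big\}.
\]
This count is nondecreasing in $A$ and $s$ and nonincreasing in $u$, and $C_{n,k}=S(\RR^d;T_n,T_n)$. Since $\mu(B_x)=v$ for every $x$, the Mecke formula gives
\begin{equation}\label{eq:mean}
\E\,S(A;s,u)=s\,\mu(A)\,F_k(uv).
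\end{equation}

Let $\VV$ be a finite family of disjoint cubes. For each $Q\in\VV$, let $A_Q$ be a Borel set such that $B_x\subset Q$ for all $x\in A_Q$. Put
\[
G:=\bigcup_{Q\in\VV}A_Q,\qquad W_Q:=S(A_Q;a,b),\qquad \Delta:=\sum_{Q\in\VV}\E\big[W_Q(W_Q-1)\big].
\]

\begin{lemma}\label{le:sandwich}
With an implied constant that depends only on $k$ and $t$,
\[
d_{TV}\big(C_{n,k},\Po(\xi_n)\big)=O\Big(\frac1L+\mu(G^c)+\max_Q\mu(A_Q)+\Delta\Big).
\]
\end{lemma}

\begin{proof}
Let $Y:=\sum_Q\ind\{W_Q\ge1\}$ and $U:=S(\RR^d;b,a)$. By monotonicity, $Y\le S(G;a,b)\le U$ always, and
\[
Y\le C_{n,k}\le U\qquad\text{if } a\le T_n\le b.
\]
The mean and variance of $T_n$ are both $n$. The inequalities of Chebyshev and Markov thus yield
\[
\PP(C_{n,k}\ne Y)\le L^4/n+\E[U-Y].
\]
For integers $w\ge0$ we have $\ind\{w\ge1\}\ge w-w(w-1)$. So, by \eqref{eq:mean},
\[
a\,\mu(G)F_k(bv)-\Delta\le\E Y\le\E U=b\,F_k(av).
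\]
In view of \eqref{eq:tails}, both $\E[U-Y]$ and $|\E Y-\xi_n|$ are $O(1/L+\mu(G^c)+\Delta)$.

Each $W_Q$ depends only on the restriction of $\Pi$ to $Q\times(0,\infty)$, so the summands of $Y$ are independent. Their means are at most $\E W_Q=O(\mu(A_Q))$. Le Cam's inequality gives $d_{TV}(Y,\Po(\E Y))=O(\max_Q\mu(A_Q))$, and the lemma follows from the triangle inequality.
\end{proof}

\paragraph{The local property}
It remains to bound $\Delta$. Let $N(A):=\#\{j:X_j\in A,\ T_j\le b\}$, a Poisson variable with mean $b\mu(A)$, and put
\[
q(x,y):=\PP\big(N(B_x)+\ind\{y\in B_x\}<k,\ N(B_y)+\ind\{x\in B_y\}<k\big).
\]
By the Mecke formula, $\E[W_Q(W_Q-1)]=a^2\int_{A_Q}\int_{A_Q}q\,\dd\mu\,\dd\mu$. Since $q$ is symmetric,
\begin{equation}\label{eq:delta}
\Delta\le2n^2\sum_{Q\in\VV}\int_{A_Q}\int_{A_Q}\ind\{r_x\le r_y\}\,q(x,y)\,\mu(\dd x)\,\mu(\dd y).
\end{equation}

\begin{lemma}\label{le:local}
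Let $r_x\le r_y$ and $0<\delta\le\min(\|x-y\|,r_y)$. Then $B_y\setminus B_x$ contains an open ball $D$ of diameter $\delta$, and
\[
q(x,y)\le2^k\,F_{k-\ind\{y\in B_x\}}(bv)\,\e^{-b\mu(D)/2}.
\]
\end{lemma}

\begin{proof}
Center $D$ on the ray from $x$ through $y$, at distance $r_y-\delta/2$ beyond $y$. Then $D\subset B_y$. The center of $D$ has distance $\|x-y\|+r_y-\delta/2\ge r_x+\delta/2$ from $x$, so $D$ misses $B_x$. Thus $N(B_x)$ and $N(D)$ are independent, and $N(D)\le N(B_y)$, whence $q(x,y)\le F_{k-\ind\{y\in B_x\}}(bv)\,F_k(b\mu(D))$. Finally, $F_k(s)\le2^k\e^{-s}\sum_{i\ge0}(s/2)^i/i!=2^k\e^{-s/2}$.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:main}}
From now on, constants may also depend on $d$, $f_-$ and $f_+$. Let $h:=1/\lfloor n^{1/d}/L^3\rfloor$, and let $\VV$ be the partition of $[0,1)^d$ into half-open cubes of side $h$. Take for $A_Q$ the \emph{core} of $Q$, by which we mean the concentric open cube of side $h(1-2/L)$. For $x\in A_Q$, the ball $B(x,h/L)$ lies in $Q$ and has $\mu$-measure at least $f_-\kappa_dL^{2d}/n>v$. Hence $B_x\subset Q$, as required. Moreover,
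\[
\mu(G^c)\le 2df_+/L,\qquad \mu(A_Q)\le f_+h^d=O(L^{3d}/n).
\]

Let $x\neq y$ be points of $A_Q$ with $r_x\le r_y$, and apply Lemma~\ref{le:local} with $\delta:=\min(\|x-y\|,r_x)$. As $D\subset B_y\subset[0,1]^d$, we have $\mu(D)\ge f_-\kappa_d(\delta/2)^d$. If $y\in B_x$, then $\delta=\|x-y\|$. If $y\notin B_x$, then $\delta=r_x$, and $f_+\kappa_dr_x^d\ge v\ge L/(2n)$. By \eqref{eq:tails}, the two cases give the two terms in the bound
\[
q(x,y)=O\Big(\frac{\e^{-cn\|x-y\|^d}}{nL}+\frac{1}{n^{1+c}}\Big),
\]
where $c>0$ is a constant. Since $\int_{\RR^d}\e^{-cn\|x-y\|^d}\mu(\dd x)\le f_+\kappa_d/(cn)$, it follows from \eqref{eq:delta} that $\Delta=O(1/L+L^{3d}n^{-c})=O(1/L)$. Lemma~\ref{le:sandwich} now gives
\begin{equation}\label{eq:sharp}
d_{TV}\big(C_{n,k},\Po(\xi_n)\big)=O(1/\log n).
\end{equation}
Because $\xi_n=\e^{-t}+O(\log\log n/\log n)$, the theorem is proved. \qed

\subsection{Proof of Theorem~\ref{th:all}}

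Here we also discard the points near which $f$ is not almost constant. Fix $\theta\in(0,1)$ and put $\gamma:=\frac12(\theta/2)^d$. With $h$ as above, let $H_n$ be the set of all $y$ such that
\[
\|y\|\le L,\qquad f(y)\le L,\qquad r_y\le\frac hL,\qquad
\int_{B_y}\Big|f(z)-\frac{v}{\lambda(B_y)}\Big|\,\dd z\le\gamma v.
\]
By Lebesgue's differentiation theorem, $\mu$-almost every $y$ satisfies $0<f(y)<\infty$ and $\int_{B(y,r)}|f-f(y)|\,\dd\lambda=o(r^d)$ as $r\to0$. For such $y$ we have $r_y\to0$ and $v/\lambda(B_y)\to f(y)$. Consequently $r_y=O((L/n)^{1/d})=o(h/L)$, and the integral in the display is $o(v)$. So $y\in H_n$ for all large $n$, and therefore $\mu(H_n)\to1$.

Extend the grid of side $h$ to $\RR^d$. Let $\VV$ consist of the cubes that meet $B(0,L)$, and let $A_Q$ be the intersection of $H_n$ with the core of $Q$. Then $B_x\subset Q$ for $x\in A_Q$, and $\mu(A_Q)\le Lh^d=O(L^{3d+1}/n)$. In each unit cube of the integer lattice, the points outside the cores have volume at most $2d/L$. As $f$ is integrable and $\mu(H_n)\to1$, we obtain $\mu(G^c)\to0$.

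Let $x,y\in A_Q$ with $r_x\le r_y$. By the definition of $H_n$, every Borel set $D\subset B_y$ satisfies
\begin{equation}\label{eq:flat}
\big|\mu(D)-v\,\lambda(D)/\lambda(B_y)\big|\le\gamma v.
\end{equation}
We split the integral in \eqref{eq:delta} into two parts. The implied constants below do not depend on $\theta$.

If $\|x-y\|\le\theta r_y$, then $x\in B_y$, so $q(x,y)\le F_{k-1}(bv)=O(1/(nL))$. For fixed $y$, these $x$ have $\mu$-measure at most $2\theta^dv$ by \eqref{eq:flat}. Such pairs thus contribute $O(\theta^d)$.

If $\|x-y\|>\theta r_y$, apply Lemma~\ref{le:local} with $\delta:=\theta r_y$. Then $\lambda(D)/\lambda(B_y)=2\gamma$, so $\mu(D)\ge\gamma v$ by \eqref{eq:flat}. Since $bv\ge L/2$, we get $q(x,y)=O(n^{-1-\gamma/4})$. Such pairs contribute $O(L^{3d+1}n^{-\gamma/4})$, which tends to zero.

By Lemma~\ref{le:sandwich} and $\xi_n\to\e^{-t}$, we conclude that $\limsup_nd_{TV}(C_{n,k},\Po(\e^{-t}))=O(\theta^d)$. Letting $\theta\to0$ finishes the proof. \qed

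\section{Concluding remarks}

The bound \eqref{eq:sharp} shows where the rate in Theorem~\ref{th:main} comes from. For $k=1$ we have $\xi_n=\e^{-t}$, and the error is $O(1/\log n)$. For $k\ge2$,
\[
\xi_n-\e^{-t}\sim(k-1)^2\,\e^{-t}\,\frac{\log\log n}{\log n},
\]
while $\PP(C_{n,k}=0)=\e^{-\xi_n}+O(1/\log n)$ by \eqref{eq:sharp}. Hence the rate in Theorem~\ref{th:main} cannot be improved when $k\ge2$.

As anticipated in \cite{CHO}, the unit cube in Theorem~\ref{th:main} can be replaced by any convex body $K$. Take for $\VV$ the grid cubes contained in $K$. The cubes that meet $\partial K$ have total volume $O(h)$, so $\mu(G^c)$ is still $O(1/L)$, and the rest of the proof is unchanged.

Theorem~\ref{th:all} comes without a rate, because Lebesgue's differentiation theorem provides none. We do not know the weakest conditions on $f$ under which the rate of Theorem~\ref{th:main} persists.

\begin{thebibliography}{99}

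\bibitem{BSY} O. Bobrowski, M. Schulte and D. Yogeshwaran. Poisson process approximation under stabilization and Palm coupling. \emph{Ann. H. Lebesgue} 5 (2022). arXiv:2104.13261.

\bibitem{CHO} N. Chenavier, N. Henze and M. Otto. Limit laws for large $k$th-nearest neighbor balls. \emph{J. Appl. Probab.} 59 (2022). Numbering refers to arXiv:2105.00038.

\bibitem{GHW} L. Gy\"orfi, N. Henze and H. Walk. The limit distribution of the maximum probability nearest-neighbour ball. \emph{J. Appl. Probab.} 56 (2019). Numbering refers to arXiv:1811.07133.

\bibitem{H} N. Henze. The limit distribution for maxima of ``weighted'' $r$th-nearest-neighbour distances. \emph{J. Appl. Probab.} 19 (1982), 344--354.

\bibitem{HKO} C. Hirsch, T. Kang and T. Owada. Large deviations for the volume of $k$-nearest neighbor balls. arXiv:2210.12423.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

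\bibitem{Le} M. R. Leadbetter. On extreme values in stationary sequences. \emph{Z. Wahrsch. Verw. Gebiete} 28 (1974), 289--303.

\bibitem{LC} L. Le Cam. An approximation theorem for the Poisson binomial distribution. \emph{Pacific J. Math.} 10 (1960), 1181--1197.

\bibitem{O} M. Otto. Poisson approximation of Poisson-driven point processes and extreme values in stochastic geometry. arXiv:2005.10116.

\bibitem{P} M. Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.

\end{thebibliography}

\end{document}
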